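\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\def\bR{\mathbf{R}}
\def\bS{\mathbf{S}}
\def\bT{\mathbf{T}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cS{\mathcal{S}}
\def\cV{\mathcal{V}}
\def\eps{\epsilon}
\def\om{\omega}
\def\pa{\partial}
\def\grad{\nabla}
\def\la{\langle}
\def\ra{\rangle}
\def\wto{\rightharpoonup}
\def\dd{\,\mathrm{d}}
\def\one{\mathbf{1}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Dusty Gas and Maxwell-Stefan Models]{A Large Data Derivation of the Dusty Gas and Maxwell-Stefan Models from the Boltzmann Equation}
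\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the dusty gas model, which describes the diffusion of a gas mixture in a porous solid, from the nonlinear Boltzmann equations for the mixture. The derivation holds for all times and all initial data with bounded entropy. The solid is represented by one more species, made of heavy grains kept in thermal equilibrium. Let $\eps$ be the Knudsen number and $\eta$ the ratio of the mass of a molecule to that of a grain. If $\eps^2\ll\eta\ll1$, every sequence of DiPerna-Lions solutions has a subsequence that converges strongly to a weak solution of a cross-diffusion system with exact kinetic coefficients. The densities may have variations of order one, be unbounded, or vanish. If the initial pressure is uniform and the amount of dust also tends to $0$, slowly enough, the limit solves the Maxwell-Stefan system closed by Darcy's law. The usual equimolar Maxwell-Stefan system is a special case.
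\end{abstract}

\maketitle

\section{Introduction}

When several gases diffuse through one another, the flux of each species depends on the gradients of all the densities. If the gases fill the pores of a solid, they also lose momentum to the solid. The standard description of these two effects at constant temperature is the \textit{dusty gas model} \cite{EWM,MM}, whose diffusive part is usually written as
\be\label{DGM0}
\left\{
\begin{aligned}
&\pa_tn_i+\Div_xJ_i=0\,,
\\
&-\grad_xn_i=\sum_{j=1}^Sk_{ij}(n_jJ_i-n_iJ_j)+\lambda\kappa_iJ_i\,,\qquad1\le i\le S\,.
\end{aligned}
\right.
\ee
Here $n_i(t,x)\ge0$ is the number density of the $i$th gas and $J_i(t,x)\in\bR^3$ is its flux. The constants $k_{ij}=k_{ji}>0$ measure the friction between gases, $\kappa_i>0$ measures the friction on the solid, and $\lambda$ is the amount of solid. For $\lambda=0$ the second line of \eqref{DGM0} becomes the \textit{Maxwell-Stefan relations}. These determine only the relative motion of the gases, and are most often completed by the equimolar closure
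\be\label{Equi}
\sum_in_i=1\,,\qquad\sum_iJ_i=0\,.
\ee
The resulting system has local strong solutions \cite{Bothe} and global weak solutions for large data \cite{JS}.

The problem studied here is to obtain such models from the Boltzmann equation. Formal derivations of the Maxwell-Stefan system are given in \cite{BGS,BGP}, starting from an ansatz in which all species are Maxwellian at a common temperature. The closest rigorous results are those of Bondesan and Briant \cite{BB} for the Maxwell-Stefan system, and of Briant and Grec \cite{BG} for its Fick form. Both are perturbative: they concern smooth solutions whose densities are close to constants.

Large data results are available for related limits. The Navier-Stokes limit of Golse and Saint-Raymond \cite{GSR} holds for all DiPerna-Lions solutions, but describes fluctuations of vanishing amplitude about a uniform state. Densities with variations of order one are allowed in the drift-diffusion limits of \cite{GP,MT}, where the particles collide with a background but not with each other. With binary collisions, Ben Abdallah, Desvillettes and G\'enieys \cite{BDG} obtain the energy-transport model under pointwise bounds that are assumed on the solutions. We know of no derivation of the dusty gas or Maxwell-Stefan models from the Boltzmann equation that is valid for all times and large data. This paper gives one.

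We follow the strategy that Bernard, Desvillettes, Golse and Ricci \cite{BDGR} proposed for aerosols. Instead of homogenizing a flow around many obstacles, they treat the solid grains as one species in a Boltzmann mixture. They then use the fact that a heavy grain is barely deflected by a molecule. In this way they formally obtain the Vlasov-Navier-Stokes system; for small data, their limit has since been proved by Li and Xiong \cite{LX}. Regarding a porous solid as a gas of immobile giant molecules is also the physical picture behind \eqref{DGM0}, see \cite{EWM,MM}.

We apply this strategy to grains that are held in place, and look at their small recoil from the side of the molecule. If $\eta$ is the mass ratio, a collision with a grain randomizes the direction of the molecule, but changes its speed only by $O(\sqrt\eta)$. The dust therefore damps the odd part of a distribution function at a rate independent of $\eta$, and imposes its temperature after $O(1/\eta)$ collisions. A molecule undergoes $O(1/\eps^2)$ collisions in a diffusion time, where $\eps$ is the Knudsen number. This leads to the condition $\eps^2\ll\eta$, the opposite of the one in \cite{BDGR}.

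In this regime the distance to local equilibrium is not known to be $O(\eps)$, so that the usual linearization of the collision integrals is not available. We split the square root of each distribution function into its even and odd parts in the velocity variable. The even part converges strongly, and the odd part is $O(\eps)$. Both the flux and the odd part of the collision integrand are \textit{exactly} bilinear in these two parts. There is thus no remainder to estimate, and no bound on the densities is needed.

Our results are the following.

(a) For a fixed amount of dust and $\eps^2\ll\eta\ll1$, DiPerna-Lions solutions converge to global weak solutions of the dusty gas model with its exact kinetic coefficients (Theorem \ref{T-DG}). The formula \eqref{DGM0} is the first Sonine approximation of these coefficients.

(b) If the initial pressure is uniform and the amount of dust tends to $0$ slowly enough, they converge to global weak solutions of the Maxwell-Stefan system (Theorem \ref{T-MS}). Both the temperature and the closure relation are then consequences of the kinetic model.

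One may object that the works \cite{BB,BG} need no dust at all. This is true, and (b) does not contain their results. The vanishing amount of dust is what allows us to remove all smallness and regularity assumptions.

Several of our tools come from earlier work. The scaled collision integrands go back to \cite{BGL}, and their square root form is used in \cite{GSR}. The expansion of $\sqrt f$ in a diffusion limit appears in \cite{MT}. The even-odd splitting is classical in radiative transfer. The small mass ratio expansion of collision integrals is due to Degond and Lucquin-Desreux \cite{DL}. Bounding a difference of values by a chain of collisions is a standard way of proving spectral gaps, see for instance \cite{BM}.

Section \ref{S-2} presents the Boltzmann system and its solutions. Section \ref{S-3} contains the estimates on the collision integrals and defines the limiting systems. The two theorems are stated and proved in section \ref{S-4}. The appendix adapts the DiPerna-Lions existence proof to our system.

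\section{Boltzmann Equations for a Gas Mixture with Dust}\label{S-2}

\subsection{The dimensionless system}

We consider $S$ monatomic gases in a periodic box. The dust is uniformly distributed, and is kept in a centered Maxwellian state at a fixed temperature. The physical parameters are the following.

\medskip
\begin{center}
\begin{tabular}{|c|l|}
\hline
Parameter & Definition\\
\hline\hline
$L$ & side of the box\\
\hline
$m_g$, $m_d$ & typical mass of a molecule, mass of a grain\\
\hline
$V_g$ & thermal speed of molecules at the temperature of the dust\\
\hline
$\cN_g$, $\cN_d$ & typical number densities of molecules and of grains\\
\hline
$S_{gg}$, $S_{gd}$ & typical molecule/molecule and molecule/grain cross-sections\\
\hline
\end{tabular}
\end{center}

\medskip
We set
$$
\eps=\frac1{\cN_gS_{gg}L}\,,\qquad\eta=\frac{m_g}{m_d}\,,\qquad\lambda=\frac{\cN_dS_{gd}}{\cN_gS_{gg}}\,,
$$
and measure lengths, velocities and times in units of $L$, $V_g$ and $L/(\eps V_g)$. The gases have fixed dimensionless masses $m_1,\dots,m_S>0$. The dust carries the index $0$, with $m_0=1/\eta\ge1$. Let
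$$
M_i(v)=\Big(\frac{m_i}{2\pi}\Big)^{3/2}e^{-m_i|v|^2/2}\,,\qquad0\le i\le S\,.
$$
The distribution functions $f_i(t,x,v)\ge0$, with $x\in\bT^3=\bR^3/\mathbf{Z}^3$ and $v\in\bR^3$, satisfy
\be\label{Boltz}
\eps^2\pa_tf_i+\eps v\cdot\grad_xf_i=\sum_{j=1}^SQ_{ij}(f_i,f_j)+\lambda Q_{i0}(f_i,M_0)\,,\qquad1\le i\le S\,.
\ee
Sums over $i$ or $j$ run from $1$ to $S$ unless stated otherwise.

\subsection{The collision integrals}

For $0\le j\le S$,
$$
Q_{ij}(f_i,f_j)(v)=\iint_{\bR^3\times\bS^2}(f_i'f_{j*}'-f_if_{j*})B_{ij}(v-v_*,\om)\dd v_*\dd\om\,.
$$
As usual $f_{j*}=f_j(v_*)$, $f_i'=f_i(v')$ and $f'_{j*}=f_j(v'_*)$, where, with $z=v-v_*$,
$$
v'=v-\frac{2m_j}{m_i+m_j}(z\cdot\om)\om\,,\qquad v'_*=v_*+\frac{2m_i}{m_i+m_j}(z\cdot\om)\om\,.
$$
We make two assumptions on the kernels.

\medskip\noindent
\textbf{Assumption (H1).} For $1\le i,j\le S$, the kernel $B_{ij}=B_{ji}$ is a function of $|z|$ and $|z\cdot\om|$. There are $\gamma\in[0,1]$ and $C>1$ such that
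$$
C^{-1}|z|^{\gamma-1}|z\cdot\om|\le B_{ij}(z,\om)\le C(1+|z|)^\gamma\,.
$$

\noindent
\textbf{Assumption (H2).} Molecules and grains collide as elastic hard spheres:
$$
B_{i0}(z,\om)=\frac{\sigma_i}{2\pi}|z\cdot\om|\,,\qquad\sigma_i>0\,.
$$

Assumption (H1) covers hard spheres ($\gamma=1$). We speak of \textit{Maxwell molecules} when $\gamma=0$ and $B_{ij}$ depends only on $|z\cdot\om|/|z|$.

We write $\la\phi\ra_i=\int\phi M_i\dd v$, and drop the index when $\phi$ carries it. Set
$$
\dd\mu_{ij}=B_{ij}(v-v_*,\om)M_i(v)M_j(v_*)\dd v\dd v_*\dd\om\,.
$$
This measure is invariant under the involution $(v,v_*)\mapsto(v',v'_*)$ and under the reflection $(v,v_*)\mapsto(-v,-v_*)$. For $j\ge1$, exchanging $v$ and $v_*$ turns $\mu_{ij}$ into $\mu_{ji}$. The $v$-marginal of $\mu_{ij}$ is at most $C(1+|v|)M_i$, uniformly in $\eta$.

\subsection{Conservation laws, entropy and solutions}

The densities and fluxes are
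$$
n_i=\int f_i\dd v\,,\qquad J_i=\frac1\eps\int vf_i\dd v\,.
$$
With $G_i=f_i/M_i$, the entropy and its dissipation are
$$
H(f)=\sum_i\int_{\bT^3}\la G_i\log G_i-G_i+1\ra\dd x\,,
$$
$$
\begin{aligned}
\cD(f)={}&\frac14\sum_{i,j}\iint(G_i'G'_{j*}-G_iG_{j*})\log\frac{G_i'G'_{j*}}{G_iG_{j*}}\dd\mu_{ij}\dd x
\\
&+\frac\lambda2\sum_i\iint(G_i'-G_i)\log\frac{G_i'}{G_i}\dd\mu_{i0}\dd x\,.
\end{aligned}
$$
For a vector of densities we put $H(n)=\sum_i\int(n_i\log n_i-n_i+1)\dd x$. By Jensen's inequality, $H(n)\le H(f)$.

\begin{definition}\label{D-Sol}
Let $f^{in}\ge0$ with $H(f^{in})<\infty$. A \textit{DiPerna-Lions solution} of \eqref{Boltz} is a nonnegative $f$, weakly continuous from $\bR_+$ to $L^1(\bT^3\times\bR^3)^S$, with $f(0)=f^{in}$ and with the following properties.

(S1) For a.e. $(x,v)$, the gain and loss terms are locally integrable along the line $t\mapsto(t,x+tv/\eps,v)$, and \eqref{Boltz} holds in integrated form along this line.

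(S2) $\pa_tn_i+\Div_xJ_i=0$ in the sense of distributions.

(S3) $H(f(t))+\eps^{-2}\int_0^t\cD(f(s))\dd s\le H(f^{in})$ for all $t\ge0$.
\end{definition}

Property (S1) is the mild form of the notion of renormalized solution \cite{DPL1}.

\begin{proposition}\label{P-Exist}
For all $\eps,\lambda>0$, $\eta\in(0,1]$ and $f^{in}\ge0$ with $H(f^{in})<\infty$, the system \eqref{Boltz} has a DiPerna-Lions solution.
\end{proposition}

This is the theorem of \cite{DPL1,DPL2}, up to the presence of several species (for which see \cite{LN}) and of the dust. We check in the appendix that the proof carries over.

Young's inequality $yG\le(G\log G-G+1)+e^y-1$ gives, for each $y>0$ and each measurable $A\subset\bT^3\times\bR^3$,
\be\label{Young}
\begin{gathered}
\iint(1+|v|^2)f_i\dd x\dd v\le C(1+H(f))\,,
\\
\iint_Af_i\dd x\dd v\le\frac1y\Big(H(f)+e^y\iint_AM_i\dd x\dd v\Big)\,.
\end{gathered}
\ee

\section{Properties of the Collision Integrals}\label{S-3}

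\subsection{Collisions with heavy grains}

Consider a molecule in a Maxwellian background, and let $\alpha$ be the ratio of its mass to that of a background particle. Set $\tau=\sqrt\alpha$. We choose units in which the velocity $w$ of the molecule has the standard Gaussian equilibrium $M$. The background velocity $V$ is then a centered Gaussian of variance $\alpha$, and
$$
w'=w-\frac2{1+\alpha}\big((w-V)\cdot\om\big)\om\,.
$$
Denoting by $\mathbf{E}$ the expectation in $V$, define
$$
\cE_{\alpha,\gamma}(\phi)=\frac12\,\mathbf{E}\iint(\phi(w')-\phi(w))^2|w-V|^{\gamma-1}|(w-V)\cdot\om|M(w)\dd w\frac{\dd\om}{2\pi}\,.
$$
In the variable $w=\sqrt{m_i}\,v$, the form
$$
\cE_i(\phi)=\frac12\int(\phi'-\phi)^2\dd\mu_{i0}
$$
is $\sigma_im_i^{-1/2}\cE_{\alpha,1}$ with $\alpha=m_i\eta$.

Take $w'$ as integration variable in place of $(\om,V\cdot\om)$. With $s=|w-w'|$ and $\om=(w-w')/s$, we find
$$
\cE_{\alpha,\gamma}(\phi)=\frac12\iint(\phi(w')-\phi(w))^2K(w,w')M(w)\dd w\dd w'\,,
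$$
$$
K(w,w')=\frac{(1+\alpha)^2}{4\pi s}\frac{e^{-Z^2/2\alpha}}{\sqrt{2\pi\alpha}}\,\mathbf{E}\big(|w-V|^{\gamma-1}\,\big|\,V\cdot\om=Z\big)\,,
$$
where
$$
Z=\frac{|w|^2-|w'|^2}{2s}-\frac{\alpha s}2\,.
$$
The function $M(w)K(w,w')$ is symmetric, and
\be\label{nu}
\tfrac12|w|^\gamma\le\nu(w):=\int K(w,w')\dd w'=\mathbf{E}|w-V|^\gamma\le C(|w|+\tau)^\gamma\,.
\ee

The weakness of the deflection is visible in $K$: for small $\alpha$ it concentrates on the shell where $|w'|-|w|=O(\tau)$. We need a lower bound on this shell. Fix $\alpha_0>0$ and $R\ge1$, and suppose that $\alpha\le\alpha_0$ and
\be\label{Shell}
|w|\le R/\tau\,,\qquad\big||w|-|w'|\big|\le2\tau\,,\qquad w\cdot w'\le\tfrac12|w||w'|\,.
\ee
Then $\frac12(|w|+|w'|)\le s\le|w|+|w'|$, so that $|Z|\le2\tau+\alpha s/2\le C\tau$. By Jensen's inequality, the conditional expectation in $K$ is at least $c(s+|w|+\tau)^{\gamma-1}$. Hence \eqref{Shell} implies
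\be\label{Klow}
K(w,w')\ge c\,\tau^{-1}(|w|+\tau)^{\gamma-2}\,,\qquad c=c(R,\alpha_0)>0\,.
\ee

The first consequence is that odd functions are damped uniformly in the mass ratio.

\begin{proposition}\label{P-Odd}
There is $c=c(\alpha_0,\gamma)>0$ such that, for all $\alpha\le\alpha_0$ and all odd $g\in L^2((1+|w|)^\gamma M\dd w)$,
$$
\cE_{\alpha,\gamma}(g)\ge c\int(|w|+\tau)^\gamma g^2M\dd w\,.
$$
\end{proposition}

\begin{proof}
Let $R\ge\max(1,\alpha_0)$, to be chosen below. For $|w|\le R/\tau$, the set
$$
\Sigma(w)=\{w':\ |w|+\tau\le|w'|\le|w|+2\tau\,,\ |w\cdot w'|\le\tfrac12|w||w'|\}
$$
equals $\Sigma(-w)$ and has volume at least $c\tau(|w|+\tau)^2$. On this set, \eqref{Klow} applies to both $K(w,w')$ and $K(-w,w')$. Since $g$ is odd,
$$
2g(w)^2\le(g(w)-g(w'))^2+(g(-w)-g(w'))^2\,.
$$
Integrating over $w'\in\Sigma(w)$ and then in $w$ gives
\be\label{Inner}
\int_{|w|\le R/\tau}(|w|+\tau)^\gamma g^2M\dd w\le C_R\,\cE_{\alpha,\gamma}(g)\,.
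\ee

Let $\psi=g\one_{|w|>R/\tau}$. We have $\cE_{\alpha,\gamma}(g-\psi)\le2\int\nu(g-\psi)^2M\dd w$. By \eqref{nu}, \eqref{Inner} and the triangle inequality, $\cE_{\alpha,\gamma}(\psi)\le C_R\cE_{\alpha,\gamma}(g)$. The symmetry of $MK$ and the Schur test with weight $e^{|w|^2/4}$ give
$$
\cE_{\alpha,\gamma}(\psi)\ge\int(\nu-\tilde\nu)\psi^2M\dd w\,,\qquad\tilde\nu(w)=\int K(w,w')e^{(|w'|^2-|w|^2)/4}\dd w'\,.
$$

To estimate $\tilde\nu$, fix $\om$ and write $y=w\cdot\om$ and $V\cdot\om=\tau\xi$, where $\xi$ is a standard Gaussian. Then
$$
w'\cdot\om=-ay+b\xi\,,\qquad a=\frac{1-\alpha}{1+\alpha}\,,\qquad b=\frac{2\tau}{1+\alpha}\,,\qquad a^2+b^2=1\,.
$$
Therefore $|w'|^2-|w|^2=\xi^2-(a\xi+by)^2$, and
$$
e^{(|w'|^2-|w|^2)/4}e^{-\xi^2/2}=e^{-(\xi^2+(a\xi+by)^2)/4}\le e^{-\xi^2/8-b^2y^2/12}\,.
$$
The collision kernel is at most $|y-\tau\xi|^\gamma$. Hence, for $|w|>R/\tau$,
$$
\tilde\nu(w)\le C(|w|+\tau)^\gamma\int_{\bS^2}e^{-b^2(w\cdot\om)^2/12}\dd\om\le\frac CR(|w|+\tau)^\gamma\,,
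$$
with $C$ independent of $R$. In this region $|w|\ge\tau$. So, by \eqref{nu}, $\nu-\tilde\nu\ge\frac18(|w|+\tau)^\gamma$ there once $R$ is large enough. Together with \eqref{Inner}, this proves the claim.
\end{proof}

The second consequence is that general functions are damped at a rate of order $\alpha$. A local form of this statement is enough for our purpose.

\begin{proposition}\label{P-Therm}
Let $0<\delta<1$ and $A_\delta=\{\delta\le|w|\le1/\delta\}$. Let $\bar\phi$ be the mean of $\phi$ on $A_\delta$ for the measure $M\dd w$. If $\tau\le\delta/4$, then
$$
\int_{A_\delta}(\phi-\bar\phi)^2M\dd w\le\frac{C_\delta}\alpha\,\cE_{\alpha,1}(\phi)\,.
$$
\end{proposition}

\begin{proof}
All constants here depend on $\delta$. Cover $A_\delta$ by the $O(1/\tau)$ shells $U_k=\{k\tau\le|w|\le(k+2)\tau\}$ that meet it. Their volumes, and those of the sets $U_k\cap U_{k+1}$, are comparable to $\tau$, and $M\ge c$ on their union. Let $E_k$ be the contribution of $U_k\times U_k$ to $\cE_{\alpha,1}(\phi)$. Then $\sum_kE_k\le2\cE_{\alpha,1}(\phi)$.

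Given $w_1,w_2\in U_k$, at least half of the points $w'\in U_k$ make an angle at least $\pi/3$ with both. For these points $K(w_1,w')$ and $K(w_2,w')$ are at least $c/\tau$, by \eqref{Klow}. Inserting $\phi(w')$ and averaging in $w'$, we get
$$
\iint_{U_k\times U_k}(\phi(w_1)-\phi(w_2))^2\dd w_1\dd w_2\le C\tau E_k\,.
$$
If $c_k$ is the Lebesgue mean of $\phi$ on $U_k$, this says that $\int_{U_k}(\phi-c_k)^2\dd w\le CE_k$. Restricting to $U_k\cap U_{k+1}$ gives $\tau(c_k-c_{k+1})^2\le C(E_k+E_{k+1})$. By the Cauchy-Schwarz inequality over $O(1/\tau)$ steps,
$$
(c_k-c_l)^2\le C\tau^{-2}\cE_{\alpha,1}(\phi)\quad\hbox{ for all }k,l\,.
$$
The inequality thus holds with $\bar\phi$ replaced by any $c_l$. It holds with $\bar\phi$, which minimizes the left hand side.
\end{proof}

Finally we identify the limit as $\eta\to0$. Let
$$
\cL_i^\eta\chi(v)=\iint(\chi(v')-\chi(v))B_{i0}M_0(v_*)\dd v_*\dd\om\,.
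$$
This operator is symmetric in $L^2(M_i\dd v)$, preserves parity, and has quadratic form $-\cE_i$.

\begin{proposition}\label{P-Lor}
If $\chi$ is bounded, continuous and odd, then $|\cL_i^\eta\chi|\le C\|\chi\|_\infty(1+|v|)$, and $\cL_i^\eta\chi\to-\sigma_i|v|\chi$ in $L^2(|v|^{-1}M_i\dd v)$ as $\eta\to0$.
\end{proposition}

\begin{proof}
The bound is clear. Substituting $v_*=\sqrt\eta\,\xi$ and using dominated convergence,
$$
\cL_i^\eta\chi(v)\to\frac{\sigma_i}{2\pi}\int_{\bS^2}\big(\chi(v-2(v\cdot\om)\om)-\chi(v)\big)|v\cdot\om|\dd\om\,.
$$
The measure $|v\cdot\om|\dd\om/2\pi$ has mass $|v|$, and under it $v-2(v\cdot\om)\om$ is uniformly distributed on the sphere of radius $|v|$. Since $\chi$ is odd, the limit is $-\sigma_i|v|\chi$. We conclude by dominated convergence, $|v|^{-1}$ being locally integrable.
\end{proof}

\subsection{Collisions between molecules}

Let $\cV_\gamma$ be the space of $g=(g_1,\dots,g_S)$, odd in $v$, with
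$$
\|g\|_\gamma^2=\sum_i\la(1+|v|)^\gamma g_i^2\ra<\infty\,.
$$
For $n\in[0,\infty)^S$, put $p=\sum_in_i$ and
$$
(T_ng)_{ij}=\sqrt{n_j}\,(g_i'-g_i)+\sqrt{n_i}\,(g'_{j*}-g_{j*})\,,
$$
$$
a_n(g,\chi)=\frac14\sum_{i,j}\int(T_ng)_{ij}(T_n\chi)_{ij}\dd\mu_{ij}\,,\qquad b(g,\chi)=\sum_i\sigma_i\la|v|g_i\chi_i\ra\,.
$$
By (H1), $a_n(g,g)\le Cp\|g\|_\gamma^2$. By conservation of momentum, $T_n$ vanishes on the \textit{drifts}
$$
g_i=\tfrac12\sqrt{n_i}\,m_iv\cdot u\,,\qquad u\in\bR^3\,.
$$

We recall the coercivity theorem of Hilbert and Grad for a single gas \cite{Grad,Mouhot}. Under (H1), if $h\in L^2((1+|v|)^\gamma M_j\dd v)$ is orthogonal in $L^2(M_j\dd v)$ to $1$, $v$ and $|v|^2$, then
\be\label{Grad}
\int(h'+h'_*-h-h_*)^2\dd\mu_{jj}\ge c\la(1+|v|)^\gamma h^2\ra_j\,.
\ee
We need a version for mixtures that stays uniform when some species are absent.

\begin{proposition}\label{P-Gap}
Let $n\neq0$.

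\noindent(a) For each $g\in\cV_\gamma$ there is $u\in\bR^3$ such that
\be\label{Split}
g_i=\tfrac12\sqrt{n_i}\,m_iv\cdot u+h_i\,,\qquad p\|h\|_\gamma^2\le Ca_n(g,g)\,,
\ee
where $C$ does not depend on $n$.

\noindent(b) If $g$ is odd and measurable, and if $a_n(g,g)+b(g,g)<\infty$, then $g\in\cV_1$ and $\|g\|_1^2\le C(n)(a_n(g,g)+b(g,g))$.
\end{proposition}

\begin{proof}
Choose $j$ such that $n_j$ is maximal, so that $n_j\ge p/S$.

(a) Choose $u$ so that $\la vh_j\ra=0$. Since $T_nh=T_ng$ and $h_j$ is odd, \eqref{Grad} gives $n_j\la(1+|v|)^\gamma h_j^2\ra\le Ca_n(g,g)$. For any $i$,
$$
\sqrt{n_j}\,(h_i'-h_i)=(T_ng)_{ij}-\sqrt{n_i}\,(h'_{j*}-h_{j*})\,,
$$
and $n_i\le n_j$. Hence $n_j\int(h_i'-h_i)^2\dd\mu_{ij}\le Ca_n(g,g)$. We conclude by the lower bound in (H1) and Proposition \ref{P-Odd}, with the fixed ratio $\alpha=m_i/m_j$.

(b) Only the region $|v|\le1$ has to be estimated. Let $\Omega$ be the set of $(v_*,\om)$ with $R\le|v_*|\le2R$ and $\frac13|v_*|\le|v_*\cdot\om|\le\frac23|v_*|$. Take $R$ large, depending on the masses. For $|v|\le1$ and $(v_*,\om)\in\Omega$, the speeds $|v_*|,|v'|,|v'_*|$ are then at least $1$, and $B_{ij}M_j(v_*)\ge c$. Write
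$$
\sqrt{n_j}\,g_i=-(T_ng)_{ij}+\sqrt{n_j}\,g_i'+\sqrt{n_i}\,(g'_{j*}-g_{j*})\,,
$$
and take the norm in $L^2(\mu_{ij})$ on this set. By the invariance of $\mu_{ij}$, the last three values of $g$ contribute at most $C\sqrt{n_j\,b(g,g)}$.
\end{proof}

\subsection{The limiting systems}

Given $n\neq0$, $\lambda\ge0$ and $X_1,\dots,X_S\in\bR^3$, consider the linear problem
\be\label{Cell}
a_n(g,\chi)+\lambda b(g,\chi)=-\sum_i\la v\chi_i\ra\cdot X_i\quad\hbox{ for all }\chi\in\cV_1\,.
\ee
For $\lambda>0$ it has a unique solution $g\in\cV_1$, by Proposition \ref{P-Gap} (b) and the Lax-Milgram lemma. By invariance under $O_3(\bR)$,
$$
\la vg_i\ra=-\sum_jD^\lambda_{ij}(n)X_j\,,\qquad a_n(g,g)+\lambda b(g,g)=\sum_{i,j}D^\lambda_{ij}(n)X_i\cdot X_j\,,
$$
where $D^\lambda(n)$ is a symmetric positive definite $S\times S$ matrix. The dusty gas model with exact kinetic coefficients is
\be\label{DGM}
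\pa_tn_i+\Div_xJ_i=0\,,\qquad J_i=-2\sqrt{n_i}\sum_jD^\lambda_{ij}(n)\grad_x\sqrt{n_j}\,.
\ee

\begin{definition}\label{D-DG}
Let $\lambda>0$. A \textit{weak solution of \eqref{DGM} with data $n^{in}$ and entropy bound $H_0$} is a nonnegative $n$, weakly continuous from $\bR_+$ to $L^1(\bT^3)^S$, with $n(0)=n^{in}$ and $\sqrt{n_i}\in L^1_{loc}(\bR_+;W^{1,1}(\bT^3))$, such that the following holds. Let $g(t,x)$ solve \eqref{Cell} with $X_i=\grad_x\sqrt{n_i}$, and set $g=0$ where $n=0$. Then
\be\label{Cons}
\pa_tn_i+\Div_xJ_i=0\,,\qquad J_i=2\sqrt{n_i}\la vg_i\ra\,,
\ee
in the sense of distributions, and for all $t\ge0$
\be\label{Ent}
H(n(t))+4\int_0^t\!\!\int_{\bT^3}\big(a_n(g,g)+\lambda b(g,g)\big)\dd x\dd s\le H_0\,.
\ee
\end{definition}

The fluxes are integrable by \eqref{Ent}, since $|J_i|^2\le Cn_i\,b(g,g)$. The force exerted by the gas on the dust is $\lambda F$, where
\be\label{Force}
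F=2\sum_i\sigma_im_i\sqrt{n_i}\,\la|v|vg_i\ra\,.
\ee

For $\lambda=0$, the problem \eqref{Cell} is solvable in $\cV_\gamma$ exactly when $\sum_i\sqrt{n_i}X_i=0$, and it determines $g$ up to a drift. This follows from Proposition \ref{P-Gap} (a). It therefore determines the relative fluxes $n_jJ_i-n_iJ_j$: these are the Maxwell-Stefan relations with exact kinetic coefficients. The drift will be fixed by Darcy's law.

\begin{definition}\label{D-MS}
A \textit{weak solution of the Maxwell-Stefan-Darcy system with data $n^{in}$ and entropy bound $H_0$} is a nonnegative $n$, weakly continuous from $\bR_+$ to $L^1(\bT^3)^S$, with $n(0)=n^{in}$ and $\sqrt{n_i}\in L^2_{loc}(\bR_+;H^1(\bT^3))$, for which there exist $g\in L^2_{loc}(\bR_+\times\bT^3;\cV_\gamma)$ and $\Pi\in L^2_{loc}(\bR_+;H^1(\bT^3))$ with the following properties. The relations \eqref{Cell} (with $X_i=\grad_x\sqrt{n_i}$), \eqref{Cons} and \eqref{Ent} hold with $\lambda=0$, and
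$$
\sum_in_i=1\,,\qquad F=-\grad_x\Pi\,.
$$
\end{definition}

Let us relate these systems to \eqref{DGM0}. With $m_{ij}=m_im_j/(m_i+m_j)$, set
$$
k_{ij}=\tfrac23m_{ij}^2\int((v-v_*)\cdot\om)^2\dd\mu_{ij}\,,\qquad\kappa_i=\tfrac13\sigma_im_i^2\la|v|^3\ra_i=\tfrac83\sigma_i\sqrt{\frac{2m_i}\pi}\,.
$$
The constant $\kappa_i$ is the friction coefficient of \cite{BDGR}, evaluated for hard spheres. If $\chi_i=m_iv\cdot e_i$ with $e_i\in\bR^3$, then
$$
(T_n\chi)_{ij}=-2m_{ij}\,((v-v_*)\cdot\om)\,\om\cdot(\sqrt{n_j}\,e_i-\sqrt{n_i}\,e_j)\,.
$$
If $g$ is also linear in $v$, it follows that $b(g,\chi)=\sum_i\kappa_i\la vg_i\ra\cdot e_i$ and
\be\label{Lin}
a_n(g,\chi)=\sum_{i,j}k_{ij}\sqrt{n_j}\,\big(\sqrt{n_j}\la vg_i\ra-\sqrt{n_i}\la vg_j\ra\big)\cdot e_i\,.
\ee
Thus restricting \eqref{Cell} to functions linear in $v$, which is the first Sonine approximation, gives exactly \eqref{DGM0}. In the following case no approximation is involved.

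\begin{proposition}\label{P-Max}
For Maxwell molecules, every weak solution of the Maxwell-Stefan-Darcy system satisfies
\be\label{MS}
\left\{
\begin{aligned}
&\pa_tn_i+\Div_xJ_i=0\,,&&-\grad_xn_i=\sum_jk_{ij}(n_jJ_i-n_iJ_j)\,,
\\
&\sum_in_i=1\,,&&\sum_i\kappa_iJ_i=-\grad_x\Pi\,.
\end{aligned}
\right.
\ee
If moreover $\sigma_i\sqrt{m_i}$ does not depend on $i$, the equimolar closure \eqref{Equi} holds.
\end{proposition}

\begin{proof}
For Maxwell molecules, $\int B_{ij}(z,\om)(z\cdot\om)\om\dd\om=k_{ij}z/(2m_{ij})$. By the symmetries of $\mu_{ij}$,
$$
a_n(g,\chi)=-\sum_{i,j}\sqrt{n_j}\int g_i(T_n\chi)_{ij}\dd\mu_{ij}\,.
$$
Hence \eqref{Lin} holds for all $g\in\cV_0$ when $\chi$ is linear. Inserting it in \eqref{Cell} and multiplying the $i$th relation by $2\sqrt{n_i}$ gives the Maxwell-Stefan relations.

Next, write $g=g^\flat+g^\perp$, with $g^\flat$ linear in $v$ and $\la vg_i^\perp\ra=0$. Then $a_n(g^\perp,g^\flat)=0$ by \eqref{Lin}. Also $a_n(g,g^\perp)=0$ by \eqref{Cell}, which extends to $\chi\in\cV_0$ by density. So $a_n(g^\perp,g^\perp)=0$, and $g^\perp$ is a drift by Proposition \ref{P-Gap} (a). Since $\la vg_i^\perp\ra=0$, it vanishes. Therefore $g$ is linear and $F=\sum_i\kappa_iJ_i$.

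If the $\kappa_i$ are equal, $\sum_iJ_i$ is the gradient of a periodic function. It is divergence-free because $\sum_in_i=1$. Hence it vanishes.
\end{proof}

\section{Passage to the Limit}\label{S-4}

\subsection{Statement of the main results}

We assume (H1)-(H2). We let $\eps\to0$ along a sequence, with mass ratios $\eta=\eta_\eps$ such that
\be\label{Scal}
\eta_\eps\to0\,,\qquad\eps^2/\eta_\eps\to0\,.
\ee
The initial data $f^{\eps,in}\ge0$ have finite entropy and satisfy
\be\label{Data}
\limsup_{\eps\to0}H(f^{\eps,in})\le H_0<\infty\,,\qquad\int f_i^{\eps,in}\dd v\wto n_i^{in}\hbox{ weakly in }L^1(\bT^3)\,.
\ee
They need not be close to a local Maxwellian.

\begin{theorem}\label{T-DG}
Assume \eqref{Scal}-\eqref{Data}, and let $\lambda_\eps\to\lambda\in(0,\infty)$. Let $f^\eps$ be any DiPerna-Lions solution of \eqref{Boltz} with parameters $\eps,\eta_\eps,\lambda_\eps$ and data $f^{\eps,in}$. Then, along a subsequence and for all $T>0$,
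$$
\begin{aligned}
f_i^\eps&\to n_iM_i&&\hbox{strongly in }L^1((0,T)\times\bT^3\times\bR^3)\,,
\\
J_i^\eps&\wto J_i&&\hbox{weakly in }L^1((0,T)\times\bT^3)\,,
\end{aligned}
$$
where $n$ is a weak solution of the dusty gas model \eqref{DGM} with data $n^{in}$ and entropy bound $H_0$, and the $J_i$ are its fluxes.
\end{theorem}

\begin{theorem}\label{T-MS}
Assume that $\sum_in_i^{in}=1$.

\noindent(a) Let $\lambda\to0$ along a sequence, and let $n^\lambda$ be weak solutions of \eqref{DGM} with data $n^{in}$ and entropy bound $H_0$. A subsequence converges in $L^1((0,T)\times\bT^3)$, for all $T>0$, to a weak solution of the Maxwell-Stefan-Darcy system with the same data and entropy bound.

\noindent(b) Assume \eqref{Scal}-\eqref{Data}. There is a sequence $\lambda^*_\eps\to0$ with the following property. Let $\lambda_\eps\to0$ with $\lambda_\eps\ge\lambda^*_\eps$, and let $f^\eps$ be any DiPerna-Lions solution of \eqref{Boltz} with parameters $\eps,\eta_\eps,\lambda_\eps$ and data $f^{\eps,in}$. Then, along a subsequence,
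$$
f_i^\eps\to n_iM_i\quad\hbox{ strongly in }L^1((0,T)\times\bT^3\times\bR^3)\hbox{ for all }T>0\,,
$$
where $n$ is a weak solution of the Maxwell-Stefan-Darcy system with data $n^{in}$ and entropy bound $H_0$.
\end{theorem}

For Maxwell molecules, the limit in Theorem \ref{T-MS} solves \eqref{MS}. By Proposition \ref{P-Exist}, the two theorems also show that both limiting systems have global weak solutions.

\subsection{Proof of Theorem \ref{T-DG}}

The proof consists of five steps and a conclusion. We fix $T>0$, and extract subsequences without relabeling them. A diagonal argument in $T$ is understood.

\subsubsection{Step 1: Bounds given by the entropy inequality.}

Let $\phi_i^\eps=\sqrt{f_i^\eps/M_i}$ for $i\ge1$, and $\phi_0^\eps=1$. Define
$$
q_{ij}^\eps=\frac1\eps\big((\phi_i^\eps)'(\phi_{j*}^\eps)'-\phi_i^\eps\phi_{j*}^\eps\big)\,,\qquad1\le i\le S\,,\quad0\le j\le S\,.
$$
Split $\phi_i^\eps$ as
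$$
\phi_i^\eps=e_i^\eps+\eps g_i^\eps\,,\qquad e_i^\eps\hbox{ even in }v\,,\quad g_i^\eps\hbox{ odd in }v\,.
$$

\begin{proposition}\label{P-Bounds}
The norms of $q_{ij}^\eps$ in $L^2(\dd t\dd x\dd\mu_{ij})$ and of $g_i^\eps$ in $L^2(|v|M_i\dd t\dd x\dd v)$ are bounded. The flux is given by
\be\label{Flux}
J_i^\eps=2\la ve_i^\eps g_i^\eps\ra\,,
\ee
and is bounded in $L^2(\bR_+;L^1(\bT^3))$.
\end{proposition}

\begin{proof}
Since $(y-z)\log(y/z)\ge4(\sqrt y-\sqrt z)^2$, property (S3) gives
\be\label{Ent2}
H(f^\eps(t))+\int_0^t\!\!\int\Big(\sum_{i,j}\int(q_{ij}^\eps)^2\dd\mu_{ij}+\frac{4\lambda_\eps}{\eps^2}\sum_i\cE_i(\phi_i^\eps)\Big)\dd x\dd s\le H(f^{\eps,in})\,.
\ee
This bounds all the $q^\eps_{ij}$, because $\int(q^\eps_{i0})^2\dd\mu_{i0}=2\eps^{-2}\cE_i(\phi_i^\eps)$. The form $\cE_i$ is invariant under $v\mapsto-v$, so that
\be\label{Par}
\cE_i(\phi_i^\eps)=\cE_i(e_i^\eps)+\eps^2\cE_i(g_i^\eps)\,.
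\ee
Proposition \ref{P-Odd}, which applies for a.e. $(t,x)$ by \eqref{Young}, now bounds $g_i^\eps$. Formula \eqref{Flux} holds because the odd part of $(\phi_i^\eps)^2$ is $2\eps e_i^\eps g_i^\eps$. The last bound follows from the Cauchy-Schwarz inequality and \eqref{Young}.
\end{proof}

\subsubsection{Step 2: Thermalization by the dust.}

This is the only step that uses the condition $\eps^2/\eta_\eps\to0$.

\begin{proposition}\label{P-Loc}
One has $\phi_i^\eps-\sqrt{n_i^\eps}\to0$ in $L^2((0,T)\times\bT^3;L^2(M_i\dd v))$.
\end{proposition}

\begin{proof}
Let $A=\{\delta\le\sqrt{m_i}|v|\le1/\delta\}$, with $\delta$ so small that $\la\one_A\ra_i\ge\frac12$. Let $c^\eps(t,x)\ge0$ be the mean of $\phi_i^\eps$ on $A$ for $M_i\dd v$. Then $(c^\eps)^2\le2n_i^\eps$. By Proposition \ref{P-Therm} and \eqref{Ent2},
$$
\int_0^T\!\!\int\la(\phi_i^\eps-c^\eps)^2\ra\dd x\dd t\le C_\delta\frac{\eps^2}{\eta_\eps}+\int_0^T\!\!\int\Big(\int_{A^c}f_i^\eps\dd v+2n_i^\eps\la\one_{A^c}\ra_i\Big)\dd x\dd t\,.
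$$
By \eqref{Young}, the last term tends to $0$ with $\delta$, uniformly in $\eps$. Finally, $\sqrt{n_i^\eps}$ is the norm of $\phi_i^\eps$ in $L^2(M_i\dd v)$, so that $|\sqrt{n_i^\eps}-c^\eps|^2\le\la(\phi_i^\eps-c^\eps)^2\ra$. We let $\eps\to0$ and then $\delta\to0$.
\end{proof}

\subsubsection{Step 3: Compactness of the densities.}

Let $\Gamma(y)=y/(1+y)$. We shall use the following lemma twice.

\begin{lemma}\label{L-Comp}
Let $\rho^k\ge0$ be weakly continuous in time with values in $L^1(\bT^3)$, and let $\rho^k\log(1+\rho^k)$ be bounded in $L^\infty(0,T;L^1)$. Suppose that $\pa_t\rho^k+\Div_xj^k=0$, with $j^k$ bounded in $L^2(0,T;L^1)$. Suppose also that, for some probability density $\zeta\in C_c^\infty(\bR^3)$,
\be\label{Transl}
\lim_{s\to0}\limsup_{k\to\infty}\int\zeta(y)\|\Gamma(\rho^k)(\cdot,\cdot+sy)-\Gamma(\rho^k)\|_{L^1((0,T)\times\bT^3)}\dd y=0\,.
\ee
Then a subsequence converges strongly in $L^1((0,T)\times\bT^3)$, and weakly in $L^1(\bT^3)$ uniformly on $[0,T]$.
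\end{lemma}

\begin{proof}
We have $|\min(y,R)-\min(z,R)|\le(1+R)^2|\Gamma(y)-\Gamma(z)|$, and the $L^1$ norm of $(\rho^k-R)_+$ is at most $C/\log R$. Hence \eqref{Transl} holds with $\rho^k$ in place of $\Gamma(\rho^k)$. So $\rho^k$ is close in $L^1$ to its mollification $\int\zeta(y)\rho^k(t,x+sy)\dd y$, for $s$ small and $k$ large. For fixed $s$, these mollifications are relatively compact in $C([0,T]\times\bT^3)$, by the conservation law and Ascoli's theorem. The last assertion follows from the conservation law and the Dunford-Pettis theorem.
\end{proof}

\begin{proposition}\label{P-Comp}
Along a subsequence, $n_i^\eps\to n_i$ in the two senses of Lemma \ref{L-Comp}. Moreover $\phi_i^\eps$ and $e_i^\eps$ converge to $\sqrt{n_i}$ a.e. and in $L^2((0,T)\times\bT^3;L^2((1+|v|)M_i\dd v))$.
\end{proposition}

\begin{proof}
Write $G_i^\eps=(\phi_i^\eps)^2$, $\ell_0=\lambda_\eps$, and $\ell_j=1$ for $j\ge1$. By (S1) and the chain rule along characteristics,
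\be\label{Ren}
(\eps\pa_t+v\cdot\grad_x)\Gamma(G_i^\eps)=\Gamma'(G_i^\eps)\sum_{j=0}^S\ell_j\iint\big(2\phi_i^\eps\phi_{j*}^\eps q_{ij}^\eps+\eps(q_{ij}^\eps)^2\big)B_{ij}M_{j*}\dd v_*\dd\om\,.
\ee
Both $\Gamma'(G_i^\eps)$ and $\Gamma'(G_i^\eps)\phi_i^\eps$ are at most $1$. By Proposition \ref{P-Bounds} and \eqref{Young}, the right hand side is bounded in $L^1((0,T+1)\times\bT^3;L^1(M_i\dd v))$. In particular \eqref{Ren} holds in the sense of distributions.

Let $\zeta_0\in C_c^\infty(\bR^3)$ be a probability density, and let $0<s\le1$. Integrate \eqref{Ren} from $(t,x,v)$ to $(t+\eps s,x+sv,v)$. By Proposition \ref{P-Loc}, we may replace $\Gamma(G_i^\eps)$ by $\Gamma(n_i^\eps)$ at both ends, with an error $o(1)$ in $L^1$. Thus
$$
\int\zeta_0(v)\|\Gamma(n_i^\eps)(\cdot+\eps s,\cdot+sv)-\Gamma(n_i^\eps)\|_{L^1((0,T)\times\bT^3)}\dd v\le Cs+o(1)\,.
$$
The point $(t+\eps s,x+sv)$ is reached from $(t,x)$ with velocity $v$, and from $(t,x+s(v-\tilde v))$ with velocity $\tilde v$. Using the last estimate twice, we obtain \eqref{Transl} with $\zeta$ the law of $v-\tilde v$ under $\zeta_0\otimes\zeta_0$. Lemma \ref{L-Comp} therefore applies to $n_i^\eps$.

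With Proposition \ref{P-Loc}, we get $\phi_i^\eps\to\sqrt{n_i}$ in $L^2(M_i\dd t\dd x\dd v)$. The weight $1+|v|$ can be inserted by interpolation with the energy bound in \eqref{Young}. The same convergence holds for the even parts.
\end{proof}

In particular $f_i^\eps\to n_iM_i$ in $L^1$, and $n(0)=n^{in}$.

\subsubsection{Step 4: Asymptotic fluxes and collision integrands.}

By Proposition \ref{P-Bounds}, we may assume that $g_i^\eps\wto g_i$ weakly in $L^2(|v|M_i\dd t\dd x\dd v)$. We may also assume that $q_{ij}^\eps\wto q_{ij}$ weakly in $L^2(\dd t\dd x\dd\mu_{ij})$ for $i,j\ge1$. Let $q^{odd}_{ij}$ be the odd part of $q_{ij}$ under $(v,v_*)\mapsto(-v,-v_*)$.

\begin{proposition}\label{P-Ident}
One has $J_i^\eps\wto2\sqrt{n_i}\la vg_i\ra$ weakly in $L^1((0,T)\times\bT^3)$, and
$$
q_{ij}^{odd}=(T_ng)_{ij}\,.
$$
\end{proposition}

\begin{proof}
In \eqref{Flux}, $|v|^{1/2}e_i^\eps$ converges strongly and $|v|^{1/2}g_i^\eps$ converges weakly in $L^2(M_i\dd t\dd x\dd v)$. This proves the first claim.

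The reflection $(v,v_*)\mapsto(-v,-v_*)$ also changes the signs of $v'$ and $v'_*$. Hence the odd part of $q^\eps_{ij}$ is exactly
$$
(g_i^\eps)'(e_{j*}^\eps)'+(e_i^\eps)'(g_{j*}^\eps)'-g_i^\eps e_{j*}^\eps-e_i^\eps g_{j*}^\eps\,.
$$
Integrate against $\psi\dd t\dd x\dd\mu_{ij}$, with $\psi$ bounded and compactly supported. Since $|v|^{-1}$ is locally integrable, $\la|g_i^\eps|\ra$ is bounded in $L^2(\dd t\dd x)$. In the term $g_i^\eps e_{j*}^\eps$, we may therefore replace $e_{j*}^\eps$ by $\sqrt{n_j}$, with an error at most
$$
C\iint\la|g_i^\eps|\ra\la|e_j^\eps-\sqrt{n_j}|\ra\dd x\dd t\to0\,.
$$
We then pass to the weak limit in $g_i^\eps$. The term $e_i^\eps g^\eps_{j*}$ is treated in the same way. The two primed terms reduce to these by the invariance of $\mu_{ij}$.
\end{proof}

\subsubsection{Step 5: The constitutive relation.}

Set $\tilde g_i=g_i\one_{n_i>0}$.

\begin{proposition}\label{P-Const}
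One has $\sqrt{n_i}\in L^1(0,T;W^{1,1}(\bT^3))$. For a.e. $(t,x)$ such that $n\neq0$, the function $\tilde g(t,x)$ is the solution of \eqref{Cell} with $X_i=\grad_x\sqrt{n_i}$.
\end{proposition}

\begin{proof}
Let $\chi\in C_c(\bR^3)$ be odd. Multiply \eqref{Ren} by $\chi M_i$, integrate in $v$, and let $\eps\to0$ in the sense of distributions in $(t,x)$. The left hand side converges to $\la v\chi\ra_i\cdot\grad_x\Gamma(n_i)$. The terms $\eps(q^\eps_{ij})^2$ tend to $0$ in $L^1$.

The factor $\Gamma'(G_i^\eps)\phi_i^\eps$ is bounded and converges a.e. to $\Gamma'(n_i)\sqrt{n_i}$. For $j\ge1$, its product with $\chi\phi^\eps_{j*}$ converges strongly in $L^2(\dd t\dd x\dd\mu_{ij})$, by Proposition \ref{P-Comp}. We can thus pass to the limit against $q^\eps_{ij}$.

For $j=0$, the Cauchy-Schwarz inequality and the bound on the marginal of $\mu_{i0}$ allow us to replace this factor by its limit, which does not depend on $v$. There remains
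$$
\int\chi q_{i0}^\eps\dd\mu_{i0}=\frac1\eps\la\phi_i^\eps\cL_i^\eta\chi\ra=\la g_i^\eps\cL_i^\eta\chi\ra\,.
$$
By Proposition \ref{P-Lor}, this converges weakly in $L^2(\dd t\dd x)$ to $-\sigma_i\la|v|g_i\chi\ra$.

Since $\chi$ is odd, only the odd part of $q_{ij}$ contributes. By Proposition \ref{P-Ident},
$$
\la v\chi\ra_i\cdot\grad_x\Gamma(n_i)=2\Gamma'(n_i)\sqrt{n_i}\,Y_i(\chi)\,,
$$
$$
Y_i(\chi):=\sum_j\sqrt{n_j}\int\chi\,(T_ng)_{ij}\dd\mu_{ij}-\lambda\sigma_i\la|v|g_i\chi\ra\in L^1((0,T)\times\bT^3)\,.
$$
The vector $\la v\chi\ra_i$ is arbitrary, so $\grad_x\Gamma(n_i)\in L^1$. Apply the chain rule to $(\delta+\min(n_i,1/\delta))^{1/2}$, which is a Lipschitz function of $\Gamma(n_i)$, and let $\delta\to0$. By dominated convergence, $\grad_x\sqrt{n_i}\in L^1$ and
$$
\la v\chi\ra_i\cdot\grad_x\sqrt{n_i}=\one_{n_i>0}\,Y_i(\chi)\,.
$$

Now take odd functions $\chi_1,\dots,\chi_S\in C_c(\bR^3)$, set $\tilde\chi_i=\chi_i\one_{n_i>0}$, and sum over $i$. By the symmetries of $\mu_{ij}$,
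$$
\sum_i\la v\chi_i\ra\cdot\grad_x\sqrt{n_i}=-a_n(g,\tilde\chi)-\lambda b(g,\tilde\chi)\,.
$$
From the definition of $T_n$,
\be\label{Vac}
(T_n\tilde g)_{ij}=\one_{n_in_j>0}\,(T_ng)_{ij}\,,
\ee
and likewise for $\chi$. Hence the right hand side equals $-a_n(\tilde g,\chi)-\lambda b(\tilde g,\chi)$.

For a.e. $(t,x)$, this identity holds for all $\chi$ in a countable dense subset of $\cV_1$, and $a_n(\tilde g,\tilde g)+b(\tilde g,\tilde g)<\infty$. If $n(t,x)\ne0$, Proposition \ref{P-Gap} (b) shows that $\tilde g\in\cV_1$, and \eqref{Cell} follows by density.
\end{proof}

\subsubsection{End of the proof of Theorem \ref{T-DG}.}

We have $\sqrt{n_i}\la vg_i\ra=\sqrt{n_i}\la v\tilde g_i\ra$. By Proposition \ref{P-Ident}, (S2) passes to the limit and gives \eqref{Cons}. It remains to let $\eps\to0$ in \eqref{Ent2}.

First, $H(n(t))\le\liminf H(n^\eps(t))\le\liminf H(f^\eps(t))$ for every $t$, by convexity. Second, by weak lower semicontinuity and \eqref{Vac},
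$$
\liminf\int_0^t\!\!\int\sum_{i,j}\int(q^\eps_{ij})^2\dd\mu_{ij}\ge\int_0^t\!\!\int\sum_{i,j}\int(q^{odd}_{ij})^2\dd\mu_{ij}\ge4\int_0^t\!\!\int a_n(\tilde g,\tilde g)\,.
$$
Third, let $\chi(t,x,v)$ be continuous, compactly supported and odd in $v$. By \eqref{Par} and the positivity of $\cE_i$,
$$
\eps^{-2}\cE_i(\phi_i^\eps)\ge\cE_i(g_i^\eps)\ge-2\la g_i^\eps\cL_i^\eta\chi\ra+\la\chi\cL_i^\eta\chi\ra_i\,.
$$
By Proposition \ref{P-Lor}, the integral in $(t,x)$ of the right hand side converges to that of $\sigma_i\la|v|(2g_i\chi-\chi^2)\ra$. Letting $\chi\to\tilde g_i$, we obtain the term $4\lambda b(\tilde g,\tilde g)$ in \eqref{Ent}. Thus $n$ is a weak solution in the sense of Definition \ref{D-DG}. \qed

\subsection{Proof of Theorem \ref{T-MS}}

As $\lambda\to0$, the inequality \eqref{Ent} bounds the drift only by $\lambda^{-1/2}$. A uniform bound will come from a second inequality, for the pressure alone. In Steps 1 and 2 we assume $\lambda\le1$ and drop the superscript $\lambda$. All constants are independent of $\lambda$.

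\subsubsection{Step 1: Darcy's law.}

\begin{proposition}\label{P-Darcy}
One has $p\in L^1_{loc}(\bR_+;W^{1,1}(\bT^3))$ and $\grad_xp=-\lambda F$, with $F$ given by \eqref{Force}.
\end{proposition}

\begin{proof}
In \eqref{Cell}, choose $\chi_i=\sqrt{n_i}\,m_iv\cdot e$ with $e\in\bR^3$. This is a drift, so $a_n(g,\chi)=0$, and we obtain
$$
2\sum_i\sqrt{n_i}\,\grad_x\sqrt{n_i}=-\lambda F\quad\hbox{ a.e.}
$$
The functions $\sqrt{n_i}$ are absolutely continuous on almost every line parallel to a coordinate axis. So is $p$, and the left hand side above is its pointwise gradient. This gradient is integrable, since $|F|^2\le Cp\,b(g,g)$. Hence it is the distributional gradient of $p$.
\end{proof}

\subsubsection{Step 2: Uniform bound on the drift.}

Decompose $g$ as in \eqref{Split}, with $u=0$ and $h=0$ where $n=0$. Set $d=a_n(g,g)^{1/2}$, which is bounded in $L^2(\bR_+\times\bT^3)$ by \eqref{Ent}. Since $\sqrt p\,\|h\|_\gamma\le Cd$,
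\be\label{JF}
|J_i-n_iu|\le Cd\,,\qquad\Big|F-\sum_i\kappa_in_iu\Big|\le Cd\,.
\ee

\begin{proposition}\label{P-Drift}
Let $\Phi(p)=(1+p)\log\frac{1+p}2-(p-1)$. Then
$$
\frac1\lambda\sup_{t\ge0}\int\Phi(p(t))\dd x+\int_0^\infty\!\!\int\frac{p^2|u|^2}{1+p}\dd x\dd t\le C\,.
$$
Moreover there is a function $W$, bounded in $L^2(\bR_+\times\bT^3)$, such that
\be\label{W}
|J_i|+|F|+|\grad_x\sqrt{n_i}|\le\sqrt{1+p}\;W\,.
\ee
\end{proposition}

\begin{proof}
Observe that $\Phi\ge0$, $\Phi(1)=0$ and $\Phi''(p)=1/(1+p)$. With $J=\sum_iJ_i$, we have $\pa_tp+\Div_xJ=0$ and $p(0)=1$. Denote by a subscript $\delta$ the convolution with a nonnegative mollifier in $x$. By Proposition \ref{P-Darcy},
$$
\int\Phi(p_\delta(t))\dd x+\lambda\int_0^t\!\!\int\frac{J_\delta\cdot F_\delta}{1+p_\delta}\dd x\dd s=0\,.
$$
The function $\beta=b(g,g)$ is integrable for fixed $\lambda$, and $|J|^2+|F|^2\le Cp\beta$. By the Cauchy-Schwarz inequality, $|J_\delta|^2+|F_\delta|^2\le Cp_\delta\beta_\delta$. The last integrand is therefore dominated by $C\beta_\delta$, which converges in $L^1$. Letting $\delta\to0$, with Fatou's lemma for the first term, we find
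$$
\int\Phi(p(t))\dd x+\lambda\int_0^t\!\!\int\frac{J\cdot F}{1+p}\dd x\dd s\le0\,.
$$
By \eqref{JF}, $J\cdot F\ge cp^2|u|^2-Cd^2$. This proves the first assertion.

Testing \eqref{Cell} with $\chi_j=\delta_{ij}m_iv\cdot e$ gives $|\grad_x\sqrt{n_i}|\le C(\sqrt p\,d+\lambda\sqrt\beta)$. Thus \eqref{W} holds with
$$
W=C\Big(\frac{p|u|}{\sqrt{1+p}}+d+\sqrt{\lambda\beta}\Big)\,.\qedhere
$$
\end{proof}

\subsubsection{Step 3: End of the proof of Theorem \ref{T-MS}.}

(a) Since $\int p^\lambda\dd x=1$, the bound \eqref{W} shows that $J_i^\lambda$ and $\grad_x\Gamma(n_i^\lambda)$ are bounded in $L^2(\bR_+;L^1(\bT^3))$. By Lemma \ref{L-Comp}, a subsequence of $n^\lambda$ converges to some $n$, in both senses of that lemma and a.e. By Proposition \ref{P-Drift}, $\sum_in_i=1$.

Let $E^\lambda=\{\frac12\le p^\lambda\le2\}\subset(0,T)\times\bT^3$. Since $p^\lambda\to1$ in $L^1$, the integral of $1+p^\lambda$ over the complement of $E^\lambda$ tends to $0$. By \eqref{W}, the parts of $J_i^\lambda$, $F^\lambda$ and $\grad_x\sqrt{n_i^\lambda}$ outside $E^\lambda$ tend to $0$ in $L^1$. Their parts inside $E^\lambda$ are bounded in $L^2$. In particular $\grad_x\sqrt{n_i^\lambda}\wto\grad_x\sqrt{n_i}$ weakly in $L^1$, and the limit belongs to $L^2$.

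By \eqref{Split} and Proposition \ref{P-Drift}, $g^\lambda\one_{E^\lambda}$ is bounded in $L^2((0,T)\times\bT^3;\cV_\gamma)$. Let $g$ be a weak limit. The coefficients $\sqrt{n_i^\lambda}\,\one_{E^\lambda}$ are bounded and converge a.e. to $\sqrt{n_i}$. Therefore
$$
T_{n^\lambda}g^\lambda\one_{E^\lambda}\wto T_ng\hbox{ weakly in }L^2\,,\qquad J_i^\lambda\wto J_i\hbox{ and }F^\lambda\wto F\hbox{ weakly in }L^1\,,
$$
where $J_i$ and $F$ are defined from $(n,g)$ by \eqref{Cons} and \eqref{Force}.

For fixed $\chi\in\cV_1$, the term $\lambda b(g^\lambda,\chi)$ is $O(\sqrt\lambda)$ in $L^2$, by \eqref{Ent}. Multiplying \eqref{Cell} by $\one_{E^\lambda}$ and passing to the limit gives \eqref{Cell} with $\lambda=0$. The conservation laws pass to the limit, and \eqref{Ent} follows by lower semicontinuity. Finally, each $F^\lambda$ is the gradient of a periodic function, by Proposition \ref{P-Darcy}. So $F\in L^2$ is orthogonal to all smooth divergence-free fields, and $F=-\grad_x\Pi$ with $\Pi\in L^2(0,T;H^1(\bT^3))$.

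\smallskip
(b) Choose a bounded metric for the convergence in $L^1((0,T)\times\bT^3\times\bR^3)^S$ for all $T$. Let $\cS_\lambda$ be the set of all $(n_iM_i)_i$, where $n$ is a weak solution of \eqref{DGM} for some parameter in $(0,2\lambda]$, with data $n^{in}$ and entropy bound $H_0$. For an integer $m\ge1$, let $\vartheta(\eps,m)$ be the supremum of $\operatorname{dist}(f,\cS_\lambda)$ over all $\lambda\in[1/m,1]$ and all DiPerna-Lions solutions $f$ with parameters $\eps,\eta_\eps,\lambda$ and data $f^{\eps,in}$.

For fixed $m$, we have $\vartheta(\eps,m)\to0$ as $\eps\to0$. Otherwise we could extract a sequence of solutions with $\lambda_\eps\to\lambda\in[1/m,1]$ that stays away from $\cS_{\lambda_\eps}$. This contradicts Theorem \ref{T-DG}, because its limit belongs to $\cS_{\lambda_\eps}$ for small $\eps$.

Choose $m_\eps\to\infty$ so slowly that $\vartheta(\eps,m_\eps)\to0$, and set $\lambda^*_\eps=1/m_\eps$. If $\lambda_\eps\ge\lambda^*_\eps$ and $\lambda_\eps\to0$, then $\operatorname{dist}(f^\eps,\cS_{\lambda_\eps})\to0$. We conclude by (a). \qed

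\section{Conclusions and Perspectives}

We close with some comments on the scope of the two theorems.

We begin with the scaling. The energy exchanged with the dust in a diffusion time is formally of order $\lambda\eta/\eps^2$. One cannot therefore expect an isothermal limit when $\eta=O(\eps^2)$. The temperature should then become an unknown, governed by an energy-transport system. Our argument does not cover this case, because the entropy inequality does not control the energy flux.

The threshold $\lambda^*_\eps$ in Theorem \ref{T-MS} comes from a compactness argument and is not explicit. Formally, the same limit should hold as soon as $\lambda\eta\gg\eps^2$. Proving this would require a kinetic version of Proposition \ref{P-Drift}. A large data theorem with no dust at all remains open, as far as we know.

The closure that we obtain is Darcy's law, and it is equimolar only under a condition on the cross-sections. If the grains are much larger than the molecules, the $\sigma_i$ are nearly equal and $\kappa_i$ is proportional to $\sqrt{m_i}$. In \eqref{MS}, the pressure correction $\Pi$ is then constant exactly when $\sum_i\sqrt{m_i}J_i=0$. This is Graham's law of diffusion at uniform pressure \cite{EWM}. The engineering version of the dusty gas model also contains a viscous flux through the pores \cite{MM}. That term is added on separate grounds, and does not arise from \eqref{Boltz}.

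Finally, the solutions are those provided by the entropy inequality, at both the kinetic and the macroscopic level. We use no local conservation law other than that of mass. We do not prove uniqueness for the limiting systems, which is why convergence is stated along subsequences.

\appendix

\section{Existence of DiPerna-Lions Solutions}

We prove Proposition \ref{P-Exist} by the argument of \cite{DPL1,DPL2}; see also \cite[\S5.3]{CIP}. Write $\mathsf{T}=\eps^2\pa_t+\eps v\cdot\grad_x$. Set $f_0=M_0$ and $G_0=1$, and absorb $\lambda$ into $B_{i0}$. We use the averaging lemma of \cite{GLPS,DPL1}: if $u^k$ and $\mathsf{T}u^k$ are weakly relatively compact in $L^1_{loc}$, then $\int u^k\psi(v)\dd v$ is strongly relatively compact in $L^1_{loc}$ for each bounded, compactly supported $\psi$.

\smallskip
\textit{Approximation.} Multiply $B_{ij}$ by
$$
\theta^k=\one_{m_i|v|^2+m_j|v_*|^2\le k}\Big(1+\frac{G_i+G_{j*}+G_i'+G_{j*}'}k\Big)^{-2}\,,
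$$
and take the data $\min(G^{in},k)+1/k$. The collision term is now globally Lipschitz on nonnegative $G\in L^\infty$, and the collision frequency is bounded. There is thus a global solution $f^k$, with $G^k$ bounded above and away from $0$ on bounded time intervals. Since $\theta^k$ has the symmetries of $\mu_{ij}$, this solution satisfies (S2), and (S3) with the factor $\theta^k$ in $\cD$.

Omitting the index $i$, write the equation as $\mathsf{T}f^k+\nu^kf^k=P^k$, where $P^k$ is the gain term. By \eqref{Young}, $(1+|v|)f^k$ is weakly relatively compact in $L^1$ on bounded time intervals, and $\nu^k$ is weakly relatively compact in $L^1_{loc}$. Moreover $\theta^k\to1$ locally in measure. For $R>1$, the entropy dissipation gives
\be\label{Ark}
P^k\le R\nu^kf^k+\frac{\Delta^k}{\log R}\,,\qquad\Delta^k\hbox{ bounded in }L^1\,.
\ee
The same bound holds when the collision integrals are restricted to any set of $(v_*,\om)$.

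\smallskip
\textit{Compactness.} Let $\beta_\delta(y)=y/(1+\delta y)$. By \eqref{Ark}, $\mathsf{T}\beta_\delta(f^k)$ is weakly relatively compact in $L^1_{loc}$. Also $f^k-\beta_\delta(f^k)\to0$ in $L^1$ as $\delta\to0$, uniformly in $k$ and locally uniformly in $t$. Along a subsequence, $f^k(t)\wto f(t)$ locally uniformly in $t$, and the velocity averages of $f^k$ converge strongly. In particular (S2) holds, $\nu^k\to\nu$ in $L^1_{loc}$, and $N^k:=\sum_in_i^k\to N$ in $L^1_{loc}$.

The products $B_{ij}f_i^kf^k_{j*}/(1+\delta N^k)$ are equi-integrable and tight on $\{|v|\le R\}$, as one sees by truncating $f^k_{j*}$ at a large height and a large speed. Testing against tensor products shows that
$$
\frac{\theta^kf_i^kf_{j*}^k}{1+\delta N^k}\wto\frac{f_if_{j*}}{1+\delta N}\quad\hbox{ weakly in }L^1_{loc}\,.
$$
The same holds for the primed products, by change of variables. Since $(y-z)\log(y/z)$ is convex and homogeneous of degree one, we obtain (S3) on letting $k\to\infty$ and then $\delta\to0$. Using \eqref{Ark} to control large $|v_*|$, we also obtain
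$$
\frac{P^k}{1+\delta N^k}\wto\frac P{1+\delta N}\quad\hbox{ weakly in }L^1_{loc}\,,
$$
where $P$ is the gain term of $f$.

\smallskip
\textit{The equation.} Let $\mathsf{S}_\nu(u^{in},h)$ be given by Duhamel's formula for $\mathsf{T}u+\nu u=h$ with $u(0)=u^{in}$. The attenuation factors in this formula are at most $1$, and converge in measure as $\nu^k\to\nu$. We may therefore pass to the limit in $\mathsf{S}_{\nu^k}(u^{in,k},h^k)$ when $u^{in,k}$ and $h^k$ converge weakly in $L^1_{loc}$. Taking $h^k=P^k/(1+\delta N^k)$ and letting $\delta\to0$ gives
$$
f\ge\mathsf{S}_\nu(f^{in},P)\,.
$$
Hence $P$ is locally integrable along a.e. characteristic. So is $\nu f$, because (S3) implies that $\nu f\le2P+\Delta$ with $\Delta\in L^1$.

For the opposite inequality, write
$$
(\mathsf{T}+\nu^k)\beta_\delta(f^k)=\frac{P^k}{(1+\delta f^k)^2}+\nu^k\delta\beta_\delta(f^k)^2\,.
$$
Any weak limit of the first term on the right is at most $P$, as one checks after dividing by $1+N^k$. Let $\bar\beta_\delta$ be a weak limit of $\beta_\delta(f^k)$. Since $\delta\beta_\delta(y)^2\le y-\beta_\delta(y)$, any weak limit of the second term is at most $\nu(f-\bar\beta_\delta)$. Thus
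$$
\bar\beta_\delta\le\mathsf{S}_\nu\big(f^{in},P+\nu(f-\bar\beta_\delta)\big)\,.
$$
As $\delta\to0$ along a sequence, $\bar\beta_\delta$ increases to $f$. Dominated convergence along characteristics gives $f\le\mathsf{S}_\nu(f^{in},P)$. Therefore $f=\mathsf{S}_\nu(f^{in},P)$, which is (S1). \qed

\end{document}
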